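\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\title{\bfseries Short proofs of the sharp bounds for cycle-connected subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Call a graph $C_{2k}$-connected if it has an even cycle of length at most $2k$ through any two of its edges, and let $f_k(n,m)$ be the size of the largest such subgraph that is forced by $m$ edges on $n$ vertices. Gao and Zhao recently answered two questions of Duke, Erd\H{o}s and R\"odl about this function. We give shorter, self-contained proofs of both answers.
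\begin{itemize}
\item The main one is $f_3(n,\lfloor n^{2-\beta}\rfloor)=\Theta(n^{2-3\beta})$ for $0<\beta\le2/3$. We obtain it, with absolute constants, from a cyclic cover and a blow-up of the plane over a prime field.
\item The other is $f_2(n,\binom n2-s)=(1/(2e)+o(1))n^3/s$ for $s/n\to\infty$ and $s=o(n^2)$. Here the upper bound comes from one exponential moment.
\end{itemize}
The first proof needs no extension field, no count of points on curves, and no classification theorem from finite geometry.
\end{abstract}

\section{Introduction}\label{sec:introduction}
We consider finite simple graphs and arbitrary, not necessarily induced, subgraphs. The number of edges of $G$ is $e(G)$, and its minimum degree is $\delta(G)$. We write $\mathbb F_p$ for the field of prime order $p$ and $\mathbb Z_h$ for the integers modulo $h$. Asymptotic notation is for $n\to\infty$.

Let $k\ge2$. A graph $H$ is \emph{$C_{2k}$-connected} if, for any two distinct edges of $H$, some cycle of $H$ of even length at most $2k$ contains both. In particular, a single edge is $C_{2k}$-connected. Define
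\[
f_k(n,m)=\min_G\ \max\{e(H):H\subseteq G\text{ is }C_{2k}\text{-connected}\},
\]
where $G$ ranges over the graphs with $n$ vertices and $m$ edges.

The study of such subgraphs goes back to Duke and Erd\H{o}s~\cite{DukeErdos}. For $0<\beta<1/2$, Duke, Erd\H{o}s and R\"odl~\cite{DER1984,DER1992} found that $f_3(n,\lfloor n^{2-\beta}\rfloor)$ has order $n^{2-3\beta}$. When eight-cycles are also allowed, the lower bound rises to order $n^{2-2\beta}$. This was proved for $\beta<1/5$ by Fox and Sudakov~\cite{FoxSudakov} and for $\beta\le1/3$ by Li~\cite{Li}. For six-cycles, the sparser range was left open in~\cite{DER1992}.

\begin{problem}
How does $f_3(n,\lfloor n^{2-\beta}\rfloor)$ grow when $\beta\ge1/2$?
\end{problem}

Gao and Zhao~\cite{GaoZhao} showed that the order remains $n^{2-3\beta}$ up to and including $\beta=2/3$. Our main purpose is to give a simpler proof of their theorem, which we state uniformly in $m$.

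\begin{theorem}\label{thm:sparse}
If $n\le m\le\binom n2$, then
\[
\max\left\{1,\frac{m^3}{64n^4}\right\}\le f_3(n,m)\le 3+25000\,\frac{m^3}{n^4}.
\]
In particular, $f_3(n,\lfloor n^{2-\beta}\rfloor)=\Theta(n^{2-3\beta})$ for every fixed $0<\beta\le2/3$.
\end{theorem}

The difficulty lies in the upper bound for $1/2\le\beta\le2/3$. In this range Gao and Zhao use a \emph{subgraph} of the point--line incidence graph of a plane. They need a set of slopes and a set of first coordinates whose product meets every hyperbola in few points. These sets are built from lines and parabolas inside $\mathbb F_{r^2}$, and the intersections are bounded by means of a quartic. The possible $C_6$-connected subgraphs are identified through the de Bruijn--Erd\H{o}s theorem and the classification of subplanes.

We use a \emph{cover} of the incidence graph instead. The cover comes from Wenger's graph~\cite{Wenger} by treating its third coordinate as an integer and reducing it modulo $h$. The count on hyperbolas is replaced by the fact that a nonconstant linear function is injective. Since no subfield is required, we can also work over $\mathbb F_p$, where the geometry reduces to a short induction. For the lower bound, taking the symmetric difference of two paths replaces the case analysis that characterizes bipartite $C_6$-connected graphs in~\cite{GaoZhao}.

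The second theorem of~\cite{GaoZhao} concerns graphs with few missing edges. It finds the leading constant in~\cite[Theorem~2]{DER1992}, where the order of magnitude was determined. It too has a short proof.

\begin{theorem}\label{thm:dense}
If the integers $s=s(n)$ satisfy $s/n\to\infty$ and $s=o(n^2)$, then
\[
f_2\left(n,\binom n2-s\right)=\left(\frac1{2e}+o(1)\right)\frac{n^3}{s}.
\]
In every host graph, the lower bound is attained by a complete bipartite subgraph.
\end{theorem}

Several ingredients are taken from earlier work. From~\cite{GaoZhao} we keep the projection to the biaffine plane, the reduction to near-pencils, identity~\eqref{eq:hyperbola}, the use of repeated vertices in the dense range, and the idea of counting three-edge paths. Li~\cite{Li} uses random cyclic lifts of complete bipartite graphs for a stronger notion of connectivity, and observes that a subgraph of that kind meets each fibre at most once. His paper also contains a version of Lemma~\ref{lem:paths} for adjacent endpoints. Shrinking an algebraic graph at the price of a few extra short paths is in the spirit of F\"uredi's construction~\cite{Furedi}. That four points in general position generate a Desarguesian plane of prime order is classical; see~\cite[Chapter~3]{Dembowski} for background. For Theorem~\ref{thm:dense}, the multipartite structure and the random host graph come from~\cite{DER1992}, and the passage to a vertex-minimal subgraph is as in~\cite{GaoZhao}. Everything that we use from these sources is proved below. The only number theory needed is Bertrand's postulate: for real $z\ge1$ there is a prime in $(z,2z]$.

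Theorem~\ref{thm:sparse} is proved in Section~\ref{sec:sparse}. Section~\ref{sec:dense}, which is independent of it, proves Theorem~\ref{thm:dense}.

\section{Proof of Theorem~\ref{thm:sparse}}\label{sec:sparse}
\subsection{Bipartite structure}
Following~\cite{GaoZhao}, we say that a bipartite graph is \emph{pair-covered} if any two vertices on the same side have a common neighbor.

\begin{lemma}\label{lem:covered}
A bipartite $C_6$-connected graph $H$ with at least two edges and no isolated vertices is pair-covered and has $\delta(H)\ge2$.
\end{lemma}

\begin{proof}
Each edge lies on a cycle, so $\delta(H)\ge2$. Given two vertices on the same side, pick an edge at each. A cycle of length four or six contains both edges, and the two vertices are at distance two on it.
\end{proof}

Let $p$ be prime. The biaffine incidence graph $B_p$ has the points $(x,y)\in\mathbb F_p^2$ on one side and the nonvertical lines on the other. We write $[s,a]$ for the line $y=sx+a$ and join each line to the points on it. The graph is $p$-regular, with $2p^2$ vertices and $p^3$ edges.

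\begin{lemma}\label{lem:plane}
Let $J\subseteq B_p$ be pair-covered and have at least one edge. Then $J$ has at most $p$ points and at most $p$ lines, and some line $\ell_0$ of $J$ passes through all points of $J$ with at most one exception.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of points of $J$. Two points of $J$ lie on a nonvertical line, so they have different first coordinates. Two lines of $J$ meet, so they have different slopes. This proves the two bounds.

View $\mathcal P$ in the projective plane over $\mathbb F_p$. As $J$ is pair-covered, the line $UV$ through two points of $\mathcal P$ is a line of $J$, and the intersection of two such lines is again in $\mathcal P$.

Let $\ell_0$ be a line of $J$ through as many points of $\mathcal P$ as possible, and suppose that it misses two points $C,D\in\mathcal P$. By maximality, $\ell_0$ contains two points $A,B\in\mathcal P$ that are not on $CD$. No three of $A,B,C,D$ are collinear, so we may choose homogeneous coordinates with
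\[
A=(0:0:1),\quad B=(1:1:1),\quad C=(1:0:0),\quad D=(0:1:0).
\]
Then $E=AB\cap CD=(1:1:0)$ is in $\mathcal P$. Put $A_k=(k:0:1)$, so that $A_0=A$. If $A_k\in\mathcal P$, then $\mathcal P$ also contains
\[
F=A_kE\cap BC=(k+1:1:1)\qquad\text{and}\qquad FD\cap AC=A_{k+1}.
\]
Thus $\mathcal P$ contains the $p+1$ distinct points $A_0,\ldots,A_{p-1},C$, which is too many.
\end{proof}

\subsection{The finite-field construction}
For a positive integer $h$, we define two graphs on the vertex set $V(B_p)\times\mathbb Z_h$, which has $2p^2h$ elements. We call $(v,i)$ a \emph{copy} of $v$.

In the \emph{blow-up} $G_1(p,h)$, each edge of $B_p$ is replaced by the complete bipartite graph between the copies of its ends. There are $p^3h^2$ edges.

In the \emph{cover} $G_2(p,h)$, each edge of $B_p$ is replaced by a perfect matching. For a point $P=(x,y)$ on a line $\ell=[s,a]$, let $\psi(P,\ell)$ be the integer in $\{0,\ldots,p-1\}$ that represents $xs^2\in\mathbb F_p$. We join
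\begin{equation}\label{eq:cover}
(P,i)\quad\text{to}\quad(\ell,\,i+\psi(P,\ell))\qquad\text{for every }i\in\mathbb Z_h.
\end{equation}
There are $p^3h$ edges.

\begin{proposition}\label{prop:construction}
A $C_6$-connected subgraph of $G_1(p,h)$ has at most $3ph^2$ edges. A $C_6$-connected subgraph of $G_2(p,h)$ has at most $3+9p/h$ edges.
\end{proposition}

\begin{proof}
Let $H$ be such a subgraph. We may assume that it has at least two edges and no isolated vertices. Let $J\subseteq B_p$ be its image under $(v,i)\mapsto v$. By Lemma~\ref{lem:covered}, $H$ is pair-covered, and hence so is $J$. Take $\ell_0$ from Lemma~\ref{lem:plane}, and let $\ell_1,\ldots,\ell_u$ be the other lines of $J$, where $u<p$. Each of them contains at most two points of $J$: one on $\ell_0$ and one off it.

\smallskip\noindent\emph{The blow-up.}
We have $e(J)\le p+2u\le3p$, and at most $h^2$ edges of $H$ map to each edge of $J$.

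\smallskip\noindent\emph{The cover.}
Two copies of one vertex have no common neighbor in $G_2(p,h)$. So $H$ contains exactly one copy $(v,\varphi(v))$ of each vertex $v$ of $J$. Hence $J\cong H$ and $\delta(J)\ge2$. It follows that $J$ has a point $P_0$ off $\ell_0$, and that for $1\le i\le u$ the neighbors of $\ell_i$ in $J$ are $P_0$ and the common neighbor $P_i$ of $\ell_i$ and $\ell_0$. Every neighbor of $\ell_0$ lies on a second line of $J$, so it is one of the $P_i$. Therefore $J$ is the union of the paths $P_0\,\ell_i\,P_i\,\ell_0$, and $e(H)\le3u$.

Following these paths in $H$ and using~\eqref{eq:cover}, we see that the integers
\[
\sigma_i=\psi(P_0,\ell_i)-\psi(P_i,\ell_i)+\psi(P_i,\ell_0)\qquad(1\le i\le u)
\]
are all congruent to $\varphi(\ell_0)-\varphi(P_0)$ modulo $h$. They lie in the interval $(-p,2p)$. It remains to show that they are distinct, since then $u\le1+3p/h$.

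Write $P_i=(x_i,y_i)$ and $\ell_i=[s_i,a_i]$ for $0\le i\le u$, and compute in $\mathbb F_p$. For $i\ge1$ we have $s_i(x_i-x_0)=y_i-y_0$ and $y_i=s_0x_i+a_0$. Hence
\begin{equation}\label{eq:hyperbola}
(x_i-x_0)(s_i-s_0)=c,\qquad\text{where }c=s_0x_0+a_0-y_0,
\end{equation}
and $c\ne0$ because $P_0$ is not on $\ell_0$. Consequently, modulo $p$,
\[
\sigma_i\equiv x_0s_i^2-x_is_i^2+x_is_0^2
=x_0s_0^2-(x_i-x_0)(s_i^2-s_0^2)
=x_0s_0^2-c\,(s_i+s_0).
\]
The lines $\ell_1,\ldots,\ell_u$ all pass through $P_0$, so their slopes are distinct. Thus the $\sigma_i$ are distinct.
\end{proof}

We now fit these graphs to the given $n$ and $m$, using the cover when $m$ is below a constant times $n^{3/2}$ and the blow-up above that.

\begin{proposition}\label{prop:parameters}
If $n\le m\le\binom n2$, then $f_3(n,m)\le3+25000\,m^3/n^4$.
\end{proposition}

\begin{proof}
Put $d=m/n\ge1$, so that $m^3/n^4=d^3/n$. If $d>n/32$, then $f_3(n,m)\le m<1024\,d^3/n$. Assume that $d\le n/32$. Since we may delete edges and add isolated vertices, it suffices to find a host graph with at most $n$ vertices and at least $m$ edges. In each case below we choose a prime $p$ with $2p^2\le n$ and set $h=\lfloor n/(2p^2)\rfloor$. Then $2p^2h\le n$ and $h\ge n/(4p^2)$.

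If $128d^2\le n$, choose $4d<p\le8d$. The graph $G_2(p,h)$ has $p^3h\ge pn/4>m$ edges, and Proposition~\ref{prop:construction} gives the bound
\[
3+\frac{9p}{h}\le3+\frac{36p^3}{n}\le3+18432\,\frac{d^3}{n}.
\]

If $128d^2>n$, choose $n/(32d)<p\le n/(16d)$. The graph $G_1(p,h)$ has $p^3h^2\ge n^2/(16p)\ge m$ edges, and the bound is
\[
3ph^2\le\frac{3n^2}{4p^3}<24576\,\frac{d^3}{n}.\qedhere
\]
\end{proof}

\subsection{The lower bound and the end of the proof}

\begin{lemma}\label{lem:paths}
If two vertices $x,y$ of a bipartite graph are joined by exactly $t$ three-edge paths, then the graph has a $C_6$-connected subgraph with at least $t$ edges.
\end{lemma}

\begin{proof}
We may assume that $t\ge2$. Suppose first that one of the paths, $xuvy$, shares an inner vertex with every other. Then at least $(t+1)/2$ of the paths pass through one of $u,v$, say through $u$. Their third vertices are distinct common neighbors of $u$ and $y$. We obtain a $K_{2,k}$ with $k\ge(t+1)/2>1$, which is $C_4$-connected and has more than $t$ edges.

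Otherwise, each path forms a six-cycle with some other path. Let $H$ be the union of all $t$ paths. Their middle edges are distinct, so $e(H)\ge t$. Two edges of $H$ that lie on the same path lie on a six-cycle of $H$. Any other two edges lie in the symmetric difference of two paths $xuvy$ and $xu'v'y$. This is a four-cycle if $u=u'$ or $v=v'$, and a six-cycle otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
The upper bound is Proposition~\ref{prop:parameters}. For the lower bound, let $G$ have $n$ vertices and $m=dn$ edges. A single edge gives the bound $1$, so we may assume that $d^3/(64n)>1$, and hence $d\ge4$. Take a bipartite subgraph with at least $m/2$ edges, and delete vertices of degree less than $d/2$ for as long as possible. Fewer than $m/2$ edges are lost, so a nonempty bipartite graph of minimum degree at least $d/2$ remains. Any vertex $x$ of this graph is the start of at least $(d/2-1)^3\ge d^3/64$ three-edge paths. At least $d^3/(64n)=m^3/(64n^4)$ of them end at the same vertex, and Lemma~\ref{lem:paths} applies.

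Finally, for $m=\lfloor n^{2-\beta}\rfloor$ with $0<\beta\le2/3$, we have $m^3/n^4=(1+o(1))n^{2-3\beta}$ and $n^{2-3\beta}\ge1$. This gives the last assertion.
\end{proof}

\section{Proof of Theorem~\ref{thm:dense}}\label{sec:dense}

As shown in~\cite{DER1992}, a $C_4$-connected graph without isolated vertices is complete multipartite. To see this, let $uv$ be an edge and $w$ a third vertex. If $w$ were adjacent to neither $u$ nor $v$, no four-cycle could contain both $uv$ and an edge at $w$. So nonadjacency is an equivalence relation.

Put $d=2s/n$ and $M=n^2/d=n^3/(2s)$. Then $d\to\infty$ and $d=o(n)$, so $n=o(M)$ and $M=o(n^2)$. We must show that $f_2(n,\binom n2-s)=(1/e+o(1))M$.

\paragraph{The lower bound.}
Let $G$ have $s$ missing edges, of which $r_v$ are at the vertex $v$. The average of the $r_v$ is $d$. Form $X$ by choosing each vertex independently with probability $1/d$, and let $Y$ be the set of vertices outside $X$ that are adjacent to all of $X$. Summing over ordered pairs of adjacent vertices gives
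\[
\mathbb E\,|X||Y|=\sum_v\frac{n-1-r_v}{d}\left(1-\frac1d\right)^{r_v+1}
\ge\frac{n(n-1-d)}{d}\left(1-\frac1d\right)^{d+1}=\left(\frac1e+o(1)\right)M.
\]
The inequality holds because $r\mapsto(n-1-r)(1-1/d)^r$ is convex on $[0,n-1]$. So $G$ has a complete bipartite subgraph with at least $(1/e+o(1))M$ edges. For large $n$ this exceeds $n$, so both sides have at least two vertices and the subgraph is $C_4$-connected.

\paragraph{The upper bound.}
Fix an integer $K\ge2$, and set
\[
\varepsilon=\frac1K,\qquad q=\frac{(1-\varepsilon)d}{n},\qquad
c=\frac1{(1-\varepsilon)e},\qquad T=\frac{(c+\varepsilon)n}{q}=\frac{c+\varepsilon}{1-\varepsilon}\,M.
\]
Obtain $G_0$ from $K_n$ by deleting each edge independently with probability $q$.

\begin{lemma}\label{lem:multipartite}
With probability $1-o(1)$, every complete multipartite subgraph of $G_0$ with at most $K$ parts has fewer than $T$ edges.
\end{lemma}

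\begin{proof}
If the conclusion fails, take a counterexample $H$ with the fewest vertices. Then $e(H)<T+n$. Let $A$ be the union of all parts except a largest one, and put $a=|A|$. Every vertex of $H$ has degree at least $a$, so $a\le L:=\sqrt{2(T+n)}=o(n)$. The number of choices for $A$ together with its partition is therefore at most
\[
\sum_{a\le L}\binom naK^a\le\left(\frac{eKn}{L}\right)^L=e^{o(n)}.
\]

Fix one choice. Let $w$ be the number of pairs in $A$ that meet two different parts, and let $Z$ be the number of vertices outside $A$ that are adjacent in $G_0$ to all of $A$. For $H$ to exist, the $w$ pairs must be edges of $G_0$, and we must have $aZ\ge T-w$. These two events are independent, and the first has probability at most $e^{-qw}\le e^{-\varepsilon qw}$.

Put $z=qa$. The variable $Z$ is binomial, with $n-a$ trials and success probability at most $e^{-z}$. Hence
\[
\mathbb E\,e^{\varepsilon zZ}\le\exp\bigl(ne^{-z}(e^{\varepsilon z}-1)\bigr)
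\le\exp\bigl(\varepsilon nze^{-(1-\varepsilon)z}\bigr)\le e^{\varepsilon cn},
\]
since $c$ is the maximum of $ze^{-(1-\varepsilon)z}$. By Markov's inequality, both events occur with probability at most
\[
e^{-\varepsilon qw}\cdot e^{-\varepsilon q(T-w)}\,e^{\varepsilon cn}=e^{-\varepsilon^2n}.
\]
Summing over the $e^{o(n)}$ choices proves the lemma.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:dense}]
The expected number of deleted edges is at most $(1-\varepsilon)s$. With probability at least $\varepsilon$, therefore, at most $s$ edges are deleted. For large $n$ we can choose such an outcome that also satisfies Lemma~\ref{lem:multipartite}. Delete further edges to obtain a graph $G$ with exactly $s$ missing edges.

Let $H\subseteq G$ be $C_4$-connected with no isolated vertices, so that $H$ is complete multipartite. Distribute its parts independently and uniformly among $K$ groups. The edges between different groups form a complete multipartite graph with at most $K$ parts, and their expected number is $(1-\varepsilon)e(H)$. Thus
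\[
e(H)<\frac{T}{1-\varepsilon}=\frac{c+\varepsilon}{(1-\varepsilon)^2}\,M.
\]
The coefficient of $M$ tends to $1/e$ as $K\to\infty$, as required.
\end{proof}

\end{document}
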